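# Assembling Cubic Modules with Large Robots: A Sharp Threshold between Universality and PSPACE-Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which polycubes can be assembled from unit-cube modules by a robot that needs a $k\times k\times k$ cube of free space. The structure must stay connected, and any number of extra modules may serve as temporary scaffolding. It was known that every polycube can be assembled when $k=2$, and that some cannot when $k=3$.

We find the exact threshold for every $k$. If all vertical gaps of a polycube have length at least $k-1$, then it can be assembled. If gaps of length $k-2$ are allowed, then deciding whether it can be assembled is PSPACE-hard for every fixed $k\ge3$. Some constructible polycubes with $n$ modules need $2^{\Omega(n)}$ moves, and some need $\Omega(n)$ extra modules. These results hold whether the modules slide or are carried. For carried modules we also prove that polynomially many extra modules suffice whenever any number does, so the problem is PSPACE-complete.

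## 1 Introduction

A modular structure consists of identical unit cubes that are rearranged one at a time while the rest stay connected. The basic question about any such model is which shapes it can form.

**Sliding and pivoting.** Sliding squares and cubes can form every shape [2, 3, 4], and recent work concentrates on doing so quickly [5]. Pivoting squares can get stuck, and deciding whether one configuration can reach another is PSPACE-hard [7]. Under the most permissive pivoting moves, however, five extra modules restore universality [6].

**Assembly from outside.** In tilt assembly, cubes arrive from outside and are never removed. Deciding whether a polycube can be built is then NP-complete [8, 9]. In the single-step variant, scaling a non-degenerate polycube by 3 makes it constructible [9]. These models have no scaffolding.

**Large robots.** The MIT–NASA Space Robots Team [1] introduced *$k$-accessible* sliding to model passive modules handled by a robot of size $k\times k\times k$. For $k=2$ they showed that every polycube can be built with $O(n)$ extra modules, and they asked whether $O(1)$ extra modules suffice in the $k$-accessible model. For $k=3$ they gave a polycube that cannot be built at all. We know of no other result for $k\ge3$.

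### 1.1 Our Model

Fix $k\ge2$ and put $\kappa=k-1$. All intervals are sets of integers. A ***cell*** is a point of $\mathbb Z^3$, and the $z$-axis is vertical. A ***polycube*** is a finite, nonempty, face-connected set of cells, each holding a module. A ***gap*** is a maximal run of empty cells between two modules on a vertical line.

A ***block*** is a translate of $[0,\kappa]^3$. Its ***footprint*** is its projection to the $xy$-plane. In each move one module is in motion, and the stationary modules must be connected. A block is ***empty*** if it contains no stationary module. An empty block is ***accessible*** if unit translations can take it to infinity through empty blocks.

**Sliding.** This is the model of [1]. Let $e,f$ be perpendicular unit axis vectors.

- A ***straight slide*** $a\to a+e$ needs stationary modules at $a+f$ and $a+e+f$.
- A ***corner slide*** $a\to a+e\to a+e+f$ needs a stationary module at $a+f$.

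A slide is ***$k$-accessible*** if each unit step takes place inside an accessible block. For a corner slide, the two blocks must also be joined by unit translations through empty blocks containing $a+e$.

Extra modules are given as a ***supply***, a vertical line standing on a highest module. A polycube is ***constructible by sliding*** if, together with some supply, it can be turned into a line by $k$-accessible slides. Moves are reversible, so disassembly and assembly are the same problem.

**Carrying.** The robot that motivates this model picks modules up and carries them. A ***pick*** removes a module that lies in an accessible block, provided that the rest is connected. A ***placement*** is the reverse. A polycube is ***constructible by carrying*** if picks and placements reduce it to one module. The number of extra modules is the largest size reached minus the initial size.

A $k$-accessible slide amounts to a pick followed by a placement. Hence a polycube constructible by sliding is constructible by carrying, with no more extra modules. We prove universality for sliding and lower bounds for carrying, so both apply to both models.

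### 1.2 Our Results

1. For every $k\ge2$, every polycube whose gaps all have length at least $k-1$ is constructible. All polycubes scaled by a factor $s$ are constructible if and only if $s\ge k-1$ [Section 2].
2. For every fixed $k\ge3$, constructibility is PSPACE-hard, even if all gaps have length at least $k-2$ [Section 3]. Unlike the hardness of pivoting, this survives an unlimited number of extra modules.
3. For every fixed $k\ge3$, some constructible polycubes need $2^{\Omega(n)}$ moves, and some need $\Omega(n)$ extra modules [Section 3.4]. So for $k\ge3$ the question of [1] has a negative answer even among the shapes that can be built.
4. Every polycube constructible by carrying is constructible by carrying with $O(kn^3)$ extra modules. That problem is therefore PSPACE-complete for every fixed $k\ge3$ [Section 4].

The first two results form a dichotomy. Among polycubes whose gaps have length at least $s$, the answer is always yes if $s\ge k-1$, and is PSPACE-hard to compute otherwise.

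Our sweep develops the slanted scaffolding plane and hole digging that [1] uses for $k=2$. It takes $O(kn^2)$ extra modules, so it does not improve their count in that case. Our locks adapt their eight-corner obstruction. Boxes that can be dismantled only from inside appear, in a different model, in [9].

## 2 Universality with Gaps of Length $k-1$

We lower a slanted roof of vertical rods through the structure. Each rod absorbs the modules in its column, and the roof holds on to everything that remains.

### 2.1 Moving on the Roof

Write cells as $(u,z)$, where $u\in\mathbb Z^2$ is a ***column***. Order cells and columns coordinatewise. The ***children*** of $u$ are $u+(1,0)$ and $u+(0,1)$, and $u$ is their ***parent***. Let $h(u)$ be the height of the highest stationary module in $u$, or $-\infty$ if there is none. The ***summit*** of $u$ is $(u,h(u)+1)$.

A cell $c$ is ***open*** if no stationary module is $\ge c$. A nonempty column $u$ is ***exposed*** if $h(v)\le h(u)$ for all $v\ge u$. An exposed column $u$ and an exposed child $v$ are ***linked*** if column $u$ is occupied throughout $[h(v),h(u)]$.

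**Lemma 1.** *Suppose that the stationary modules are connected and $u$ is exposed. A module can travel by $k$-accessible slides between the summit of $u$ and each of the following cells:*

- *(a) an open cell $(v,z)$ in a child $v$, if $z\le h(u)$ and column $u$ is occupied throughout $[z,h(u)]$;*
- *(b) the summit of a column linked to $u$;*
- *(c) a cell $(u,z)$ with $z<h(u)$, if column $u$ is occupied throughout $[z+1,h(u)]$ and empty throughout $[z-\kappa,z]$, and $h(v)\le z-k$ for every other column $v\ge u$.*

*Proof.* Any slide through open cells is $k$-accessible. For each unit step, use the block whose minimum corner is the smaller of the two cells. In a corner slide, both blocks are at most one translation from the block whose minimum corner is the middle cell.

For (a), make a corner slide to $(v,h(u))$ and slide down along column $u$. For (b), by symmetry let the linked column be a child. Use a straight slide if the heights are equal, and (a) otherwise.

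For (c), use (a) to reach $(v,z+1)$ in a child $v$. Then make a corner slide through $(v,z)$ to $(u,z)$. Start with the block whose minimum corner is $(v,z)$, lower it by $\kappa$, and shift its minimum corner to $(u,z-\kappa)$. All these blocks are empty and contain $(v,z)$. ∎

### 2.2 The Sweep

Let $T$ have $n$ modules and no gap shorter than $k-1$. Translate it so that its smallest $x$- and $y$-coordinates are 1. The ***level*** of a column is $|u|=u_1+u_2$. Let $N=O(n)$ exceed the largest level in $T$ by 2, and put
$$U=\{u\ge(0,0): |u|\le N\},\qquad o=(0,0).$$

**The pole.** We first move the supply to column $o$, using Lemma 1 with the $x$- and $y$-axes reversed. Let $z^*$ be the top height of $T$. By (a) and (b), lay an arm at height $z^*+k$ along a monotone path from the supply column to $o$. By (c), hang all supply modules above that height below the end of the arm. By (c) again, move as many modules as we like from the bottom of column $o$ to its top.

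Column $o$ now holds a ***pole***, which we make long enough in both directions for all that follows. We take modules from its top and return them there. Let $T'$ be the rest of the structure. It has no gap shorter than $k-1$ and lies in levels at most $N-2$.

**The roof.** Put $M=k+3$. Each column $u\in U\setminus\{o\}$ gets a ***rod*** $\{u\}\times[a(u),a(u)+M+1]$. At the start of a round, $a(u)=t-M|u|$ for some $t$. The round lowers the rods by one unit, one at a time, in any order. We maintain this invariant:

> The structure is connected, lies in the columns of $U$, and has no gap shorter than $k-1$. Nothing lies above a rod. Columns of levels $N-1$ and $N$ contain only their rods.

If $w\ne o$ is a parent of $u$, the top of the rod of $u$ has height in $[a(w),a(w)+2]$. So every column of $U$ is exposed and linked to its children in $U$.

Suppose that the $k-1$ cells below the rod of $u$ are empty, and that every other column $v\ge u$ has $h(v)\le a(u)-k$. We can then ***strip*** the rod, provided that the rest stays connected. Remove its cells from the bottom up by Lemma 1(c), and remove the last one by applying Lemma 1(a) to a parent. The reverse operation ***hangs*** the rod.

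We start with $t$ so large that all rods are more than $k$ above $T'$, and hang them in order of increasing level. This establishes the invariant.

**Lemma 2.** *A rod that has not yet been lowered in the current round can be lowered by $k$-accessible slides, preserving the invariant.*

*Proof.* Let $u$ be its column and $a=a(u)$. Every rod of level $|u|+j$ has its bottom at $a-jM$ or $a-jM-1$.

It suffices to make $(u,a-1)$ occupied. The top cell of the rod touches only rods and the pole, and can then leave by Lemma 1(b). If $(u,a-1)$ is empty, the invariant leaves two cases.

- *Case 1: the $k$ cells below the rod are empty.* Put $g=a-k-1$.
- *Case 2: the gap below the rod has length exactly $k-1$.* Put $g=a-k$, so that $(u,g)$ is occupied.

If $|u|\ge N-1$, we are in Case 1. Strip the rods of the children of $u$, if there are any. Add $(u,a-1)$ by Lemma 1(c), and hang those rods again. They touch only other rods, each of which stays attached to a parent.

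Now let $|u|\le N-2$, and let $v_1,v_2$ be the children of $u$. Their rods reach below $g$, and all rods of level at least $|u|+2$ lie entirely below $g$. Proceed as follows.

1. Shorten the rods of $v_1,v_2$ from the top until $h(v_1)=h(v_2)=g$.
2. In Case 1, add $(u,a-1)$ by Lemma 1(c). In Case 2, strip the rod of $u$, and refill column $u$ upward from height $g+1$ to its old top.
3. Restore the rods of $v_1,v_2$.

In Case 1 at least $k-1$ empty cells remain below the rod, and in Case 2 the gap is closed. It remains to check transport and connectivity.

*Transport.* All columns of $U$ stay exposed. The only links that can break are those at $u$ and those from $v_1,v_2$ to their parents. The other links connect $U\setminus\{u\}$, for three reasons:

- Columns of level at most $|u|$ reach the pole through parents.
- Columns of larger level are connected among themselves, because there are at least two such levels.
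- Level $|u|+1$ contains a column other than $v_1,v_2$, and this column is linked to a parent other than $u$.

So Lemma 1(b) performs steps 1 and 3. In step 2, column $u$ is linked to a parent until its rod is gone, and to $v_1$ while it is refilled.

*Connectivity.* Let $S$ consist of the pole and what is present of the rods other than that of $u$. The same links show that $S$ is connected. The modules of column $u$ above $g$, if any, form one run. This run touches $S$ in a parent column or rests on $(u,g)$, which touches the rod of $v_1$.

The structure was connected before the operation. It therefore suffices to show that any other module next to a removed cell lies in $S$ or touches $S$. Such a module $(w,z)\notin S$ has $g<z<a(w)$, and $w\ne u$ is a parent of $u$, $v_1$ or $v_2$.

The other child $w'$ of $w$ is none of these three columns, so its rod is intact. That rod reaches up to at least $a(w)$. It reaches down to $a\le z$ if $w$ is a parent of $u$, and down to $a-M<z$ otherwise. Hence it contains the neighbor $(w',z)$. ∎

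After $O(kn)$ rounds the roof is below $T'$, and only the pole and rods remain. Stripping the rods in order of decreasing level leaves a line. The rods use $O(kN^2)$ modules, and Case 2 leaves fewer than $k$ added modules below each rod at any time. The pole needs $O(kn)$ modules besides those it stores. We have proved the following.

**Theorem 3.** *For every $k\ge2$, every polycube with $n$ modules and no gap shorter than $k-1$ is constructible by sliding, with $O(kn^2)$ extra modules and a number of moves polynomial in $n$ and $k$.*

To scale a polycube by $s$, replace each module by an $s\times s\times s$ cube of modules.

**Corollary 4.** *In either model, all polycubes scaled by $s$ are constructible if and only if $s\ge k-1$.*

*Proof.* Scaled polycubes have no gap shorter than $s$, so Theorem 3 gives one direction.

For $s\le k-2$, scale the example of [1], a hollow $5\times5\times5$ cube containing the eight corners of the concentric $3\times3\times3$ cube. The central cube $X$ of side $s+2\le k$ then has modules only at its corners. Every block meeting $X$ contains a corner, so nothing can be placed in $X$ before a corner is picked. A block containing exactly one corner also contains that corner's three neighbors outside $X$. The first corner picked would thus have no neighbor, contradicting connectivity. ∎

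## 3 Hardness with Gaps of Length $k-2$

Fix $k\ge3$. We build a hollow box whose vertices are protected by locks that open only from inside. To get inside, the robot must win a game. Once the locks are open, Theorem 3 applies.

### 3.1 A Token Game

A ***game*** has a row of ***rooms***, each with one or two ***slots***, and a family of sets of slots called ***wires***. A ***state*** puts tokens on slots so that every room has at most one token and every wire has at least one. A ***step*** goes from one state to another by adding or removing a token.

One room has a single slot, the ***door***. The door lies in exactly one wire and has a token in the initial state. The game is ***won*** when this token is removed.

A game is ***sparse*** if every slot lies in at most two wires. It has ***width*** $w$ if its wires can be colored with $1,\dots,w$ so that wires of one color span disjoint intervals of rooms.

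**Lemma 5.** *Every game can be converted in polynomial time into a sparse game that can be won exactly when the original can, and in no fewer steps.*

*Proof.* Let a slot $\sigma$ lie in at least three wires. Next to its room, add a room with slots $\tau,\bar\tau$. Replace $\sigma$ by $\tau$ in two of its wires, and add the wire $\{\bar\tau,\sigma\}$. Initially occupy $\tau$ if $\sigma$ is occupied, and $\bar\tau$ otherwise.

A token on $\tau$ forces one on $\sigma$. So forgetting the new room turns a new play into an old one. Conversely, follow an old play, switching from $\bar\tau$ to $\tau$ just after $\sigma$ gains a token, and back just before it loses it. At those moments $\sigma$ is occupied and the two altered wires have other tokens, so the switch is legal.

The slot $\sigma$ now lies in one wire fewer, and each new slot lies in at most two. Repeat. ∎

We use the following theorem of Hearn and Demaine [10]. Consider a simple cubic graph whose edge weights at each vertex are $2,2,2$ (an OR vertex) or $1,1,2$ (an AND vertex). An orientation is *legal* if every vertex has incoming weight at least 2. Given a legal orientation and an edge, it is PSPACE-complete to decide whether single-edge reversals through legal orientations can eventually reverse that edge.

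**Lemma 6.** *Deciding whether a sparse game can be won is PSPACE-hard.*

*Proof.* Give each edge a room with one slot for each end, and put a token at its head. An OR vertex gives one wire containing its three slots. An AND vertex with heavy slot $b$ and light slots $r_1,r_2$ gives the wires $\{b,r_1\}$ and $\{b,r_2\}$. Add a door, and a wire consisting of the door and the initially empty slot of the target edge.

A legal reversal is simulated by removing a token and adding it at the other end. Conversely, orient each edge according to the last token its room has held. Any play then gives a sequence of legal reversals. So the game can be won exactly when the target edge can be reversed. Apply Lemma 5. ∎

### 3.2 The Polycube

Let $G$ be a sparse game with $r$ rooms and width $w$. We define a polycube $T_G$.

**Shell.** Let $B=[0,10k(r+1)]\times[0,20k]\times[-(w+10)k,0]$. The ***shell*** consists of the boundary cells of $B$, except for the $k\times k$ holes described below. A ***mast*** occupies $(5k,10k-1,1)$ and $(5k,10k-1,2)$. Its top will be the unique highest module.

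**Wells.** Room $i$ becomes a ***well***. In coordinates relative to $(10ki,10k,0)$, it has:

- a hole $[0,\kappa]^2\times\{0\}$ in the shell;
- a ***floor*** $[0,\kappa]^2\times\{-k-1\}$;
- ***pillars*** at heights $[-k-1,-1]$ in the columns $(\kappa,-1)$, $(k,0)$, $(-1,\kappa)$ and $(0,k)$;
- slots at $(0,0,-k)$ and $(\kappa,\kappa,-k)$.

A token is a module in a slot. The two horizontal neighbors of a slot that lie outside the footprint $[0,\kappa]^2$ are its ***ports***. See Figure 1.

The well of the door has no floor, and its first pillar is moved from $(\kappa,-1)$ to $(0,-1)$. Its slot $(0,0,-k)$ touches this pillar and has the single port $(-1,0,-k)$. Thus every token is joined to the shell through a pillar.

```
. . . . w . .        .  .  .  b  b  b  b
. . # . w . .        .  .  .  q  .  p  b
. # o o S w w        .  .  .  .  .  .  b
. . o o o . .        h  o  o  q' .  p' b
w w S o o # .        .  o  o  o  .  .  b
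. . w . # . .        .  o  o  o  .  .  .
. . w . . . .
```

*Figure 1 ($k=3$). Left: layer $z=-k$ of a well, with slots S, other well cells o, pillars # and wires w. Right: plane $\alpha=\kappa$ of a lock, with bracket b and hook h. The window lies behind $q'$ and the empty cells marked o.*

**Wires.** A wire of color $j$ becomes a connected set of modules. For each of its slots, choose a port used by no other wire, and run the following path from that port. Take one more step away from the slot, go straight down to height $-(j+2)k$, and go in direction $-y$ to the relative row $y=-4$. Join the ends of these paths by a segment in that row.

The vertical parts at a well have relative $x$-coordinates among $-2,0,\kappa,k+1$. They are at least 2 from each other and from the row $y=-4$. Hence no wire touches another wire, the shell, a pillar or a floor. Within the well interiors $[0,\kappa]^2\times[-k,0]$, a wire touches exactly its own slots.

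**Locks.** At each of the eight vertices of $B$, use coordinates $(\alpha,\beta,\gamma)$ parallel to $(x,y,z)$. Put the origin at the vertex, and choose signs so that $B$ lies in $\alpha,\beta,\gamma\le0$. The ***lock*** at this vertex has:

- four ***guards*** $p=(\kappa,0,0)$, $p'=(\kappa,0,-\kappa)$, $q=(\kappa,-\kappa,0)$ and $q'=(\kappa,-\kappa,-\kappa)$;
- a hole $\{0\}\times[-2\kappa,-\kappa]^2$ in the shell, called the ***window***;
- a ***bracket***, which holds $p,p',q$:
$$([0,\kappa]\times\{1\}\times\{0\})\ \cup\ (\{\kappa\}\times\{1\}\times[-k,1])\ \cup\ (\{\kappa\}\times[-\kappa,1]\times\{1\});$$
- a ***hook***, whose ***tip*** $(k,-\kappa,-\kappa)$ holds $q'$:
$$([1,k]\times\{-2\kappa-1\}\times\{-\kappa\})\ \cup\ (\{k\}\times[-2\kappa-1,-\kappa]\times\{-\kappa\}).$$

Together with the initial tokens, these parts form $T_G$. It is connected because every wire has a token. It has $O(k^2rw)$ modules.

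**Observation 7.** *For any state of the tokens, the only gaps shorter than $k-1$ are those between $p,p'$ and between $q,q'$ in each lock. They have length $k-2$.*

Indeed, the windows give gaps of length $k$. Every other gap in $B$ lies between two heights divisible by $k$, or runs from below height $-k-1$ down to a module at height at most $-3k$. Outside $B$, every other gap separates an upper lock from a lower lock.

### 3.3 Correctness

Let $F$ consist of the shell, floors, pillars, wires, guards and the door token. Call a block ***outer*** in either of two cases:

- it is disjoint from $B$;
- it has the footprint of a well, and its bottom layer has height at least $-k$, or at least $-\kappa$ for the door's well.

An outer block contains no cell of $F$ other than guards.

**Lemma 8.** *Let $Q$ be outer, and let $Q'$ be a unit translate of $Q$ that is not outer. Then one of the following holds:*

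- *(i) $Q'$ contains at least two cells of $F$;*
- *(ii) $Q'$ contains the door;*
- *(iii) $Q$ contains both $q'$ and the tip cell of some lock.*

*Proof.* Suppose that $Q$ reaches into a well. Moving up keeps it outer. Moving down keeps it outer until it meets the floor or the door. Moving sideways meets $k$ cells of the shell if $Q$ includes height 0, and $k$ cells of a pillar otherwise.

Suppose that $Q$ is disjoint from $B$. Then $R=Q'\cap B$ is a rectangle in a face of $B$. It is not the hole of a well, since $Q'$ is not outer.

If $R$ is a window, then $Q=[1,k]\times[-2\kappa,-\kappa]^2$, which gives (iii). If $R$ is a single cell, then it is a vertex of $B$, and $Q'=[0,\kappa]^3$ contains this vertex and $p$.

Otherwise, either $R$ contains two cells on the edges of $B$, or it is a $k\times k$ square other than a hole. Holes avoid the edges of $B$, and holes in one face are more than $k$ apart. So (i) holds. ∎

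**Lemma 9.** *In any sequence of picks and placements starting from $T_G$, the first module picked from $F$, if any, is the door token. Up to and including that pick, the occupied slots describe a play of $G$.*

*Proof.* While $F$ is intact, follow the access path of any block inward from infinity. By Lemma 8, the block stays outer. So every placement uses an outer block containing no guard. This has three consequences.

First, each room has at most one token, because an outer block containing one of its slots contains both.

Second, every module next to a wire occupies one of that wire's slots. By connectivity, every wire has a token.

Third, three neighbors of each guard $m$ stay empty. Two of them lie in the square $\{\kappa\}\times[-\kappa,0]^2$, and every block meeting this square contains a guard. The third is $m-(1,0,0)$. An outer block containing this cell must lie in $\alpha\ge1$, so it contains $m$.

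Now let $m$ be the first module picked from $F$, using a block $Q$, and suppose that it is not the door token. The blocks on the access path meet $F$ in at most $m$, which rules out (i) and (ii). If $m$ is not a guard, then (iii) is ruled out too. So $Q$ is outer and cannot contain $m$, a contradiction.

Suppose that $m$ is a guard. Since $Q$ contains no other guard, it contains both neighbors of $m$ in the plane $\alpha=\kappa$ that lie outside the square. So five neighbors of $m$ are empty, and by connectivity $m+(1,0,0)$ is occupied. This rules out (iii), even when $m=q'$, so $Q$ is outer.

But $Q$ avoids $m+(1,0,0)$, so its $\alpha$-range is $[0,\kappa]$. It therefore meets a side face of $B$ and is not outer, again a contradiction.

Thus $m$ is the door token. The structure is connected after the pick, so the door's wire has another token. ∎

**Lemma 10.** *If $G$ can be won, then $T_G$ is constructible by sliding, with a supply of polynomial size.*

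*Proof.* We play the game, open the locks, and apply Theorem 3.

*Playing the game.* To add a token, slide the top supply module down the $+x$ side of the supply and the mast. Continue along the row $y=10k-1$ on top of the shell, to the cell above the well's pillar in that row. The blocks for these slides lie above $B$ and can be raised to infinity.

Next, make a corner slide into the hole. In relative coordinates, start with the block $[0,\kappa]\times[-1,\kappa-1]\times[1,k]$, shift it in direction $+y$, and lower it. Slide down the pillar and, if necessary, along the floor to the slot. The well has no other token, so blocks with its footprint serve for all these slides.

To remove a token, including the door token, reverse the route. Every wire keeps a token, so the stationary modules stay connected.

*Opening the locks.* With the door token gone, a block can descend through the door's well to below all wires. The wells and wires are more than $2k$ from the sides and bottom of $B$, so the block can then reach every window from inside. At each lock, make three slides.

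1. Slide $q'$ along the hook to $(\kappa,-k,-\kappa)$. Use the block $[0,\kappa]\times[-2\kappa,-\kappa]^2$, which is accessible through the window.
2. Move the tip by a corner slide through $(k+1,-\kappa,-\kappa)$ to $(k+1,-k,-\kappa)$. Start with the block $[k,k+\kappa]\times[-\kappa,0]^2$, and shift it in direction $+\alpha$ and then $-\beta$.
3. Slide $p'$ along the bracket to $(\kappa,0,-k)$. Use the block $[1,k]\times[-\kappa,0]\times[-2\kappa,-\kappa]$, which the first two slides have cleared.

The blocks in slides 2 and 3 escape in direction $+\alpha$. Each moving module starts with exactly one neighbor, so the rest is connected.

Now $q'$ has left the column of $q$, and the gap between $p$ and $p'$ has length $k-1$. No new short gap has appeared. By Observation 7, Theorem 3 applies. ∎

Reducing $T_G$ to one module requires a pick from $F$. So by Lemmas 9 and 10, in either model $T_G$ is constructible exactly when $G$ can be won. Lemma 6 gives our main theorem.

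**Theorem 11.** *For every fixed $k\ge3$, deciding whether a polycube is constructible is PSPACE-hard, both for sliding and for carrying, even if all gaps have length at least $k-2$. If the number of extra modules is given in unary as part of the input, both problems are PSPACE-complete.*

For the last statement, hardness follows from the polynomial supply in Lemma 10. For membership, guess the moves while storing only the current structure up to translation, and apply Savitch's theorem. Accessibility is tested by a graph search in the bounding box enlarged by $k$.

### 3.4 Lower Bounds

**Theorem 12.** *Fix $k\ge3$. There are arbitrarily large polycubes with $n$ modules, constructible by sliding, that need $2^{\Omega(n)}$ moves in either model, however many extra modules are available. There are others that need $\Omega(n)$ extra modules in either model.*

*Proof.* We give two games with $\Theta(m)$ rooms, ordered by index. In both, every wire spans $O(1)$ rooms and every slot lies in $O(1)$ wires. Lemma 5 preserves these properties. So the width is $O(1)$ and $n=\Theta(m)$.

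*Moves.* We encode the Chinese rings puzzle. For $1\le i\le m$, take a room with slots $0_i,1_i$ and a room with slots $z_i,\bar z_i$. Initially the door, all $0_i$ and all $\bar z_i$ have tokens. The wires are $\{\text{door},1_m\}$ and
$$\{\bar z_i,0_i\},\qquad\{\bar z_i,z_{i-1}\},\qquad\{0_i,1_i,1_{i-1}\},\qquad\{0_i,1_i,z_{i-2}\},$$
omitting any wire with an index below 1.

Let bit $i$ record which of $0_i,1_i$ last had a token. A token on $z_j$ forces tokens on $0_1,\dots,0_j$. Bit $i$ can change only after its room is empty. So for $i>1$, it changes only when bit $i-1$ is 1 and all earlier bits are 0.

Conversely, every such change can be made. Switch to $z_1,\dots,z_{i-2}$ in order, change the bit, and switch back in reverse order. Bit 1 can change freely.

These changes are exactly the edges of the reflected Gray code path, on which bit $m$ first becomes 1 after $2^{m-1}$ changes. So the game can be won, but only in at least $2^{m-1}$ steps. Apply Lemmas 9 and 10.

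*Extra modules.* For $1\le i\le m$, take a room with slots $a_i,b_i$ and a room with one slot $y_i$. The wires are $\{\text{door},b_1\}$, all $\{a_i,y_i\}$, and $\{a_i,b_{i+1}\}$ for $i<m$. Initially the door and all $a_i$ have tokens. This game is already sparse.

To win, process $i=m,\dots,1$ by adding $y_i$, removing $a_i$ and adding $b_i$. Conversely, an empty door forces $b_1$, and a token on $b_i$ forces $y_i$ and, for $i<m$, also $b_{i+1}$.

By Lemma 9, just before the door token is picked the structure has at least $|F|+2m$ modules. But $T_G$ has only $|F|+m+O(k)$. ∎

## 4 Polynomially Many Extra Modules Suffice for Carrying

With unlimited scaffolding, it is not obvious that constructibility is even decidable. We show that, in the carrying model, all scaffolding outside a bounding cube can be replaced by a standard system of cables.

Let $T$ have $n$ modules, one of them at the origin. Then $T$ avoids the boundary $\partial B$ of $B=[-n,n]^3$. Suppose that picks and placements lead through $T=C_0,C_1,\dots,C_L$ to a single module. By walking this module away, we may assume that $C_L\cap B=\emptyset$. Put $S_t=C_t\cap B$.

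**Cables and frame.** Put $X=n+3k$, and put $h_c=n+6k(n+2-c)$ for $c\in[-n,n]$. These heights decrease in steps of $6k$ as $c$ increases. The top face of $B$ gets:

- a ***spine*** $\{X\}\times\{X\}\times[X,h_{-n}+1]$;
- a ***rail*** $\{X\}\times[-n,X]\times\{h_c-1\}$ for each $c$.

The ***cable*** of a top cell $(c,y,n)$ consists of a ***stem*** $\{c\}\times\{y\}\times[n+1,h_c]$ and a ***bridge*** $[c,X]\times\{y\}\times\{h_c\}$. The end of the bridge rests on a rail.

Copy these definitions to the other five faces by symmetries of $B$. The ***frame*** consists of all spines and rails, together with seven edges of $[-X,X]^3$ that form a spanning tree. It is a tree of axis-parallel segments, in which disjoint segments are more than $2k$ apart.

For $S\subseteq B$, put $K(S)=S$ if $S$ is nonempty and avoids $\partial B$. Otherwise, let $K(S)$ consist of $S$, the frame, and the cables of all cells of $S\cap\partial B$, one for each face containing the cell.

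Each $K(S_t)$ is connected. In the first case $S_t=C_t$, and in the second every component of $S_t$ reaches $\partial B$.

**Lemma 13.** *Let $I\times J$ be a $k\times k$ square that meets $[-n,n]^2$ and in which no cable of the top face starts. Put $c=\max(\min I,-n)$. The block with this footprint resting on top of $B$ can be raised until its bottom is at height $h_c+2k$, and then moved to infinity in direction $-y$, without meeting the frame or a cable.*

*Proof.* While rising, the block avoids the frame, all stems, and the cables of the other faces. Consider a bridge starting at $x$-coordinate $c'$. If $c'\in I$, its row is outside $J$. If $c'>\max I$, it lies to the right of the block. If $c'<\min I$, it lies above the block.

At the final heights, only the spine and the stems with $c'<c$ are present. Their $x$-coordinates are outside $I$. ∎

A block that meets both $B$ and a cable contains the cable's base cell in $B$ and the first cell of its stem. Consequently, *a block that meets $B$ and is accessible in $C_t$ is also accessible in $K(S_t)$.* Follow its access path until it first leaves $B$. The previous block covered the same footprint on the face just crossed, so no cable of that face starts there, and Lemma 13 applies.

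**Lemma 14.** *Picks and placements within distance $O(kn)$ of $B$ transform $K(S_t)$ into $K(S_{t+1})$, using $O(kn^3)$ modules.*

*Proof.* By reversibility, assume that $S_{t+1}=S_t\cup\{m\}$, where $m$ is placed using a block $Q$. Whenever we discuss a cable of $m$, we take its face to be the top face. We then write $m=(c,y,n)$ and let $I\times J$ be the footprint of $Q$. No other cable of this face starts in $I\times J$.

*Case 1: $m$ has a neighbor in $S_t$.* Place $m$ using $Q$, which is accessible as shown above. Then build its cables, if it has any.

Place the stem from the bottom up, using blocks with footprint $I\times J$ that have the new cell in their bottom layer. They escape by Lemma 13. Place each further bridge cell $(x,y,h_c)$, for $x=c+1,\dots,X$, using the block
$$[x,x+\kappa]\times J\times[h_c,h_c+\kappa].$$
This block is empty, and it escapes by rising one unit and moving in direction $-y$.

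If the frame was absent, this is the only cable. Grow the frame from the rail cell under its end, one segment at a time. Place each cell with a block lying just ahead of the growing end. Such a block avoids the segments at the junction behind it. All other existing segments, and $B$, are far enough away to leave it empty and accessible.

*Case 2: $m$ has no neighbor in $S_t$.* Then $C_t$ contains a neighbor of $m$ outside $B$, say $m^+=(c,y,n+1)$. So the frame is present, and the top layer of $Q$ has height $n$. We build this cable of $m$ from its far end.

1. Grow a temporary arm at height $h_c+1$. It runs from the spine in direction $-x$ to $(c,X)$, and then in direction $-y$ to $(c,y)$. Use blocks just ahead of the growing end, at heights $[h_c+1,h_c+k]$. On the first leg they have $y$-range $[X,X+\kappa]$ and escape in direction $+y$. On the second they have $x$-range $[c,c+\kappa]$ and escape in direction $-y$.
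2. Place $(c,y,h_c)$ under the end of the arm, using $[c,c+\kappa]\times J\times[h_c-\kappa,h_c]$. This block escapes by moving one unit in direction $+x$, rising above $h_c$, and moving in direction $-y$.
3. Build the bridge as in Case 1. It rests on its rail, so we can retract the arm by reversing step 1.
4. Place the rest of the stem from the top down, and finally place $m$. Use blocks with footprint $I\times J$ that have the new cell in their top layer.

Each block in step 4 can be lowered through empty blocks to $Q$. From there, follow the access path of $Q$ in $C_t$ until it first leaves $B$. This path avoids $m^+$, so it avoids the new cable. If it leaves through the top face, its footprint there also avoids $(c,y)$. So Lemma 13 applies even with the new cable present.

Finally, build any other cables of $m$ as in Case 1. Throughout, there are $O(n^3)$ modules in $B$ and $O(n^2)$ segments of length $O(kn)$ outside it. ∎

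We have $K(S_0)=T$. The last structure $K(S_L)$ is the bare frame, which we reduce to one module by reversing its growth. The whole sequence stays in a cube of side $O(kn)$, so its existence can be decided in polynomial space. Together with Theorem 11, this proves the following.

**Theorem 15.** *A polycube with $n$ modules that is constructible by carrying is constructible by carrying with $O(kn^3)$ extra modules. For every fixed $k\ge3$, constructibility by carrying with unlimited extra modules is PSPACE-complete.*

## 5 Open Problems

We have not shown that constructibility by sliding with an unlimited supply is in PSPACE. The obstacle is step 4 of Lemma 14, where a sliding module may have nothing to slide along.

For carrying with fixed $k\ge3$, the worst-case number of extra modules needed by a constructible polycube lies between $\Omega(n)$ and $O(n^3)$. Is it linear?

Finally, our locks depend on the robot having to come from outside. Is constructibility still PSPACE-hard for the $k$-loose slides of [1], where the block must be empty but need not be accessible?

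## References

[1] MIT–NASA Space Robots Team, J. Brunner, K. C. Cheung, E. D. Demaine, J. Diomidova, C. Gregg, D. H. Hendrickson, and I. Kostitsyna. Reconfiguration algorithms for cubic modular robots with realistic movement constraints. *SWAT*, 2024. arXiv:2405.15724.

[2] A. Dumitrescu and J. Pach. Pushing squares around. *Graphs and Combinatorics* 22, 2006.

[3] Z. Abel, H. A. Akitaya, S. D. Kominers, M. Korman, and F. Stock. A universal in-place reconfiguration algorithm for sliding cube-shaped robots in a quadratic number of moves. *SoCG*, 2024.

[4] I. Kostitsyna, T. Ophelders, I. Parada, T. Peters, W. Sonke, and B. Speckmann. Optimal in-place compaction of sliding cubes. *SWAT*, 2024.

[5] H. A. Akitaya, J. Dorfer, P. Kramer, C. Rieck, G. Shahrouzi, and F. Stock. Sliding cubes in parallel. *ESA*, 2026. arXiv:2603.08537.

[6] H. A. Akitaya, E. M. Arkin, M. Damian, E. D. Demaine, V. Dujmović, R. Flatland, M. Korman, B. Palop, I. Parada, A. van Renssen, and V. Sacristán. Universal reconfiguration of facet-connected modular robots by pivots: the $O(1)$ musketeers. *Algorithmica* 83(5), 2021.

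[7] H. A. Akitaya, E. D. Demaine, A. Gonczi, D. H. Hendrickson, A. Hesterberg, M. Korman, O. Korten, J. Lynch, I. Parada, and V. Sacristán. Characterizing universal reconfigurability of modular pivoting robots. *SoCG*, 2021.

[8] A. T. Becker, S. P. Fekete, P. Keldenich, D. Krupke, C. Rieck, C. Scheffer, and A. Schmidt. Tilt assembly: algorithms for micro-factories that build objects with uniform external forces. arXiv:1709.06299.

[9] J. Keller, C. Rieck, C. Scheffer, and A. Schmidt. Particle-based assembly using precise global control. *WADS*, 2021. arXiv:2105.05784.

[10] R. A. Hearn and E. D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. *Theoretical Computer Science* 343, 2005. arXiv:cs/0205005.
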